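\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\no}{{\mathbb N}_0}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\bh}{{\bf h}}
\newcommand{\up}{\lceil d/2\rceil}
\newcommand{\dn}{\lfloor d/2\rfloor}

\begin{document}

\title[A short proof for codes related to Arf semigroups]
{A short proof of the formulas for the order bound and the redundancy
of codes related to Arf semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campillo, Farr\'an and Munuera on the
order (or Feng-Rao) bound of one-point codes with an Arf Weierstrass semigroup.
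The same counting argument yields their formula for the redundancy of the
improved codes, and the fact that this formula characterizes Arf semigroups.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q,P_1,\dots,P_n$ be distinct rational places of a function field over
$\fq$, and let $S=\{\rho_1=0<\rho_2<\cdots\}$ be the Weierstrass semigroup at
$Q$. For each $i$ fix a function $h_i$ with pole divisor $\rho_iQ$, and put
$\bh_i=(h_i(P_1),\dots,h_i(P_n))$. The one-point code $C_l$ consists of the
words of $\fq^n$ orthogonal to $\bh_1,\dots,\bh_l$. In terms of the
{\em A-sets}
$$
A[\rho]=\{p\in S \mid \rho-p\in S\},\qquad \rho\in S,
$$
its minimum distance is at least the {\em order bound}
$$
d_{ORD}(l)=\min\{\#A[\rho] \mid \rho\in S,\ \rho\ge\rho_{l+1}\}.
$$
To guarantee a prescribed distance $d$, it is enough to impose the checks
$\bh_i$ whose index lies in
$$
R_d=\{i \mid \#A[\rho_i]<d\}.
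$$
These checks define the {\em improved code} $\tilde C(d)$ of Feng and Rao (see
\cite{FR,HLP}). Both $d_{ORD}(l)$ and $\#R_d$ make sense for any numerical
semigroup.

The main theorem of Campillo, Farr\'an and Munuera \cite[Theorem 4.1]{CFM} gives
$d_{ORD}(l)$ for all $l$ when $S$ is Arf. Answering a question of Pellikaan and
Torres \cite{PT}, they also prove that $\#R_d=\rho_{\up}+\dn$ for all $d$ if and
only if $S$ is Arf \cite[Theorem 5.5]{CFM}. Their method is to describe each
A-set through two auxiliary functions $\alpha,\beta$, which are then estimated
on several ranges of $S$. The second theorem needs a further count and, for its
converse part, an iterative argument reducing the Arf condition to two variables.

A shorter route to the order bound was found by Farr\'an, Garc\'{\i}a-S\'anchez
and Heredia \cite[Theorem 19]{FGH}. It rests on the construction of all Arf
semigroups from $\no$ by steps $S\mapsto\{0\}\cup(e+S)$, and on following the
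A-sets inductively through these steps. The work closest to ours is that of
Bras-Amor\'os \cite{B1} (see also \cite{B2,B3}). In connection with generic
errors, she considers the elements of $S$ which are not a sum of two elements
$\ge\rho_{t+1}$, and characterizes Arf semigroups by comparing this set with
$R_{2t+1}$ and its size with $\rho_{t+1}+t$. For odd $d$, our
corollary~\ref{level} is essentially contained in her results, and it is
implicit in \cite[Lemmas 5.3 and 5.4]{CFM}.

In this paper we deduce both theorems of \cite{CFM} from one observation. Cut
the addition table of $S$ along its diagonal into half-rows and half-columns,
and call their sets of entries $B_1,B_2,\dots$. Then $\#A[\rho]$ is the number
of these sets which contain $\rho$, while the Arf condition says exactly that
they are nested. No A-set has to be described, and neither induction nor the
structure theory of Arf semigroups is needed. The two halves of the observation
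are checked in sections 2 and 3. In section 4 we read off the order bound from
the largest element of $S\setminus B_d$, and in section 5 the redundancy from
the size of this set. The proofs use no result of the papers cited.

\section{Arf semigroups and nested sets}

From now on $S=\{\rho_1=0<\rho_2<\cdots\}$ is any numerical semigroup, with
conductor $c=\rho_r$ and genus $g$. As in \cite{CFM}, we call its elements
{\em poles}. All the $g$ gaps lie below $c$, so
\begin{equation}\label{large}
\rho_k=k+g-1\quad\mbox{for } k\ge r,\qquad\mbox{and in particular } c=r+g-1.
\end{equation}

\begin{defi}
The semigroup $S$ is {\em Arf} if $\rho_i+\rho_j-\rho_k\in S$ whenever
$i\ge j\ge k$.
\end{defi}

For $i\ge1$ let $T_i=\{\rho_i,\rho_{i+1},\dots\}$, and define subsets of $S$ by
$$
B_{2i-1}=\rho_i+T_i,\qquad B_{2i}=\rho_i+T_{i+1}.
$$
In a single formula, $B_d=\rho_{\up}+T_{\dn+1}$. In the table
$(\rho_j+\rho_k)_{j,k\ge1}$, the set $B_{2i-1}$ is row $i$ from the diagonal
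onwards, and $B_{2i}$ is column $i$ below the diagonal. The following is a
variant of the classical description of the Arf property by the equalities
$T_i+T_i=\rho_i+T_i$ (see \cite{Li,BDF}).

\begin{prop}\label{nested}
$S$ is Arf if and only if $B_1\supseteq B_2\supseteq B_3\supseteq\cdots$.
\end{prop}
\begin{proof}
The inclusion $B_{2i}\subseteq B_{2i-1}$ always holds. If $S$ is Arf and
$\rho\in T_{i+1}$, then $\rho+\rho_{i+1}-\rho_i$ is a pole larger than $\rho$,
so it lies in $T_{i+1}$. This gives $B_{2i+1}\subseteq B_{2i}$. Conversely, if
the sets are nested and $i\ge j\ge k$, then
$\rho_j+\rho_i\in B_{2j-1}\subseteq B_{2k-1}\subseteq\rho_k+S$.
\end{proof}

\section{The size of the A-sets}

\begin{prop}\label{count}
In any numerical semigroup, a pole $\rho$ belongs to $B_d$ for exactly
$\#A[\rho]$ values of $d$.
\end{prop}
\begin{proof}
The pole $\rho$ occurs $\#A[\rho]$ times in the table $(\rho_j+\rho_k)$. The
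half-rows $\{(i,k)\mid k\ge i\}$ and the half-columns $\{(j,i)\mid j>i\}$,
$i\ge1$, partition the positions of the table. Their sets of entries are
$B_{2i-1}$ and $B_{2i}$ respectively, and none of them has a repeated entry.
\end{proof}

If $S$ is Arf, the sets are nested, so these values of $d$ must be
$1,\dots,\#A[\rho]$. This proves the following

\begin{cor}\label{level}
Let $S$ be Arf, $\rho\in S$ and $d\ge1$. Then $\#A[\rho]\ge d$ if and only if
$\rho\in B_d$.
\end{cor}

\begin{ex}
For the semigroup $S=\{0,3,5,\to\}$ of the Klein quartic, where the arrow stands
for all larger integers, the sets $B_1,\dots,B_5$ are
$$
\{0,3,5,\to\}\supset\{3,5,\to\}\supset\{6,8,\to\}\supset\{8,\to\}
\supset\{10,\to\}.
$$
The pole $7$ lies in the first two and the pole $8$ in the first four, in
agreement with $A[7]=\{0,7\}$ and $A[8]=\{0,3,5,8\}$.
\end{ex}

\section{The formula for the order bound}

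\begin{thm}[Campillo, Farr\'an, Munuera]\label{order}
Let $S$ be Arf. Put $l_0=0$ and $l_i=r+\rho_{i+1}-2$ for $1\le i\le r-1$. For
every $l\ge1$ the following holds:
\newline a) if $l_{i-1}<l\le l_i$ with $1\le i\le r-1$, then $d_{ORD}(l)=2i$;
\newline b) if $l\ge c+r-2$, then $d_{ORD}(l)=l+1-g$.
\end{thm}
\begin{proof}
If $S=\no$, then $\#A[\rho_k]=k$ and the result is clear, so let $r\ge2$. By
corollary~\ref{level}, $d_{ORD}(l)\ge d$ if and only if $T_{l+1}\subseteq B_d$.
As $B_2=T_2$, we always have $d_{ORD}(l)\ge2$.

Let $d\ge3$. The largest integer outside $T_j$ is $\max\{c,\rho_j\}-1$, so the
largest integer outside $B_d$ is
$$
m=\rho_{\up}+\max\{c,\rho_{\dn+1}\}-1.
$$
Since $m\ge c$, it is the pole of index $m+1-g$. Hence $T_{l+1}\subseteq B_d$ if
and only if $l>m-g$. By \eqref{large}, the number $m-g$ equals
$\rho_{\up}+r-2$ when $d\le2r-1$, and $d+g-2$ when $d\ge2r-1$. Therefore
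$$
d_{ORD}(l)\ge d\iff
\begin{cases}
l>l_{\up-1} & \mbox{if } 3\le d\le 2r-1,\\
l+1-g\ge d & \mbox{if } d\ge 2r-1.
\end{cases}
$$
The first line with $d=2i$ and $d=2i+1$ gives a); for $i=1$ the lower bound is
$d_{ORD}(l)\ge2$. If $l>c+r-2$, then $l+1-g\ge2r-1$, and the second line with
$d=l+1-g$ and $d=l+2-g$ gives b). Finally, for $l=c+r-2=l_{r-1}$, part a) gives
$d_{ORD}(l)=2r-2=l+1-g$.
\end{proof}

\section{The formula for the redundancy}

We now count the poles outside $B_d$, by the usual argument for translates of a
semigroup (compare \cite[Lemma 5.15]{HLP}). The set $T_j$ omits $g+j-1$ elements
of $\no$, so $\rho_i+T_j$ omits $\rho_i+g+j-1$, among them all the $g$ gaps.
Thus, in any numerical semigroup,
\begin{equation}\label{size}
\#(S\setminus B_d)=\rho_{\up}+\dn.
\end{equation}

\begin{thm}[Campillo, Farr\'an, Munuera]\label{red}
For a numerical semigroup $S$, these conditions are equivalent:
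\newline a) $S$ is Arf;
\newline b) $\#R_d=\rho_{\up}+\dn$ for all $d\ge1$.
\end{thm}
\begin{proof}
If $S$ is Arf, then $\#R_d=\#(S\setminus B_d)$ by corollary~\ref{level}, and
\eqref{size} gives b).

Conversely, assume b). Fix a pole $\rho$ and let $D=\#A[\rho]$. By
proposition~\ref{count}, every pole $\sigma$ satisfies
\begin{equation}\label{ineq}
\#\{d\le D\mid \#A[\sigma]<d\}=\max\{D-\#A[\sigma],0\}
\le\#\{d\le D\mid \sigma\notin B_d\}.
\end{equation}
Summed over $\sigma$, the left side gives $\sum_{d=1}^D\#R_d$ and the right side
gives $\sum_{d=1}^D\#(S\setminus B_d)$. By b) and \eqref{size} these sums are
finite and equal, so \eqref{ineq} is an equality for every $\sigma$. For
$\sigma=\rho$ the left side is $0$. Hence $\rho$ lies in $B_1,\dots,B_D$ and, by
proposition~\ref{count}, in no later $B_d$. As $\rho$ was arbitrary, the sets
$B_d$ are nested, and $S$ is Arf by proposition~\ref{nested}.
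\end{proof}

\begin{rem}
Inequality \eqref{ineq} holds for every numerical semigroup and every $D\ge1$.
So one always has
$$
\sum_{d=1}^D\#R_d\le\sum_{d=1}^D\bigl(\rho_{\up}+\dn\bigr),
$$
and Arf semigroups are those with equality for all $D$. The inequality does not
hold term by term: for $S=\langle3,4\rangle$ the first five terms are
$0,1,3,5,7$ on the left and $0,1,4,5,6$ on the right.
\end{rem}

For completeness we recover, as in \cite[Proposition 5.6]{CFM}, the gain in
dimension given by the improved codes.

\begin{cor}
Suppose that the Weierstrass semigroup at $Q$ is Arf. Let $l\ge1$ and
$d=d_{ORD}(l)$.
\newline a) If $2c\le n$ and $l_{i-1}<l\le l_i$ with $1\le i\le r-1$, then
$C_l$ has codimension $l-\rho_i-i$ in $\tilde C(d)$.
\newline b) If $l>c+r-2$, the codes $C_l$ and $\tilde C(d)$ coincide.
\end{cor}
\begin{proof}
By the choice of $d$ we have $R_d\subseteq\{1,\dots,l\}$. In case a),
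$\rho_l\le l+g-1\le2c-2<n$. A nonzero linear combination of $h_1,\dots,h_l$ has
at most $\rho_l$ zeros, so $\bh_1,\dots,\bh_l$ are independent, and the
codimension is $l-\#R_{2i}=l-\rho_i-i$. In case b), $d=l+1-g\ge2r-1$, so
theorem~\ref{red} and \eqref{large} give $\#R_d=d+g-1=l$. Thus
$R_d=\{1,\dots,l\}$.
\end{proof}

\end{document}
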